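\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\univ}{\mathcal{U}}
\newcommand{\sets}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Greedy}{\mathsf{Greedy}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\title{A Short Proof for Dynamic Set Cover with Worst-Case Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In dynamic set cover (SC), elements enter and leave a universe of size at most $n$. Each element lies in at most $f$ sets, and set costs are in $[1/C,1]$. Solomon and Uzrad showed how to maintain a $((2+\epsilon)\ln n)$-approximate SC deterministically, with worst-case update time $O(f\log n/\epsilon^2+C/\epsilon)$ and worst-case recourse $O(C/\epsilon)$. Their proof runs the intricate dynamic algorithm of Solomon, Uzrad and Zhang and reopens its analysis.

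We give a short proof from first principles, which also lowers the update time to $O((f\log n+C)/\epsilon)$. It has two parts.
\begin{itemize}
\item We cut the \emph{static} greedy algorithm into $O(\log n)$ stages, according to the number of uncovered elements, and rerun stage $j$ every $2^j$ updates on a frozen input. The textbook charging argument shows that the resulting cover is good now and remains good for a while.
\item We move the output gradually towards this cover, at a pace set by a single running estimate of the cost.
\end{itemize}
\end{abstract}

\section{Introduction}

An instance of minimum set cover (SC) consists of a universe $\univ$ and a family $\sets$ of $m$ sets, each with a cost in $[1/C,1]$. One seeks a cheapest subfamily that covers $\univ$. The \emph{frequency} $f$ bounds the number of sets in which an element lies. On $n$ elements the greedy algorithm has ratio at most $1+\ln n$ \cite{Chv79}, and ratio $(1-\epsilon)\ln n$ is NP-hard to achieve \cite{DS14}.

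\paragraph{Dynamic Set Cover.}
In the dynamic problem, each update step inserts or deletes one element, and the universe never has more than $n$ elements. A cover must be available after every step. The \emph{update time} is the time spent in a step, and the \emph{recourse} is the number of sets that join or leave the cover in a step.

\paragraph{Our Focus.}
We consider algorithms whose ratio is a small multiple of $\ln n$, and whose update time and recourse are both bounded in the \emph{worst case}. Our aim is to make the proof that such algorithms exist elementary.

\subsection{Prior Work}

\paragraph{Amortized Time.}
Gupta, Krishnaswamy, Kumar and Panigrahi \cite{GKKP17} obtained ratio $O(\log n)$ in amortized time $O(f\log n)$. They also obtained constant worst-case recourse, but in exponential time. Ratio $(1+\epsilon)\ln n$ with fast amortized updates is due to \cite{SU23}.

\paragraph{Worst-Case Time, High Recourse.}
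Solomon, Uzrad and Zhang \cite{SUZ24} reached ratio $(1+\epsilon)\ln n$ in worst-case time $O(f\log n/\epsilon^2)$, following the deamortization of a primal--dual algorithm in \cite{BHNW21}. Their algorithm arranges elements in levels by price and gives each element an additional ``passive level''. It runs concurrent rebuilds, which must be kept consistent with the incoming updates and with each other. A single update may replace the entire cover.

\paragraph{Worst-Case Time, Worst-Case Recourse.}
Solomon and Uzrad \cite{SU25} achieved ratio $(2+\epsilon)\ln n$, time $O(f\log n/\epsilon^2+C/\epsilon)$ and recourse $O(C/\epsilon)$. They run \cite{SUZ24} in the background, derive a \emph{robustness} property from its internal invariants, and move the output gradually to sampled background solutions. The analysis compares each output with an ``anchor'' solution that may lie many samples in the past. Independently, Bhattacharya, Cen and Panigrahi \cite{BCP26} achieved ratio $O(\log n)$, time $O(f\log^3 n)$ and recourse $O(\log n)$ for unit costs.

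\paragraph{Large Aspect Ratio.}
Two recent papers, each of about seventy pages, address large $C$ with ratio $O(\log n)$. Bhattacharya, Cen, Farokhnejad and Panigrahi \cite{BCFP26} obtain recourse $O(\log^2 n)$ for polynomially bounded $C$. Paul and Solomon \cite{PS26} obtain recourse $O(1)$ and time $O(f\log n)$ for every $C$, and report that their ratio can be brought down to about $50\ln n$. Neither result gives the ratio of \cite{SU25}.

\medskip
\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{
\begin{question}\label{q}
Does the theorem of \cite{SU25} have a short proof that relies on no earlier dynamic algorithm?
\end{question}}}

\subsection{Our Contribution}

We give such a proof of the following statement.

\begin{thm}[High-Frequency]\label{main}
Let $n\ge2$ and $\epsilon\in(0,\frac14)$. Under element insertions and deletions, a $((2+\epsilon)\ln n)$-approximate SC can be maintained deterministically with worst-case update time $O\big(\frac{f\log n+C}{\epsilon}\big)$ and worst-case recourse $O\big(\frac{C}{\epsilon}\big)$.
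\end{thm}

\noindent\textbf{Remarks.}
(1) Theorem~\ref{main} implies the main theorem of \cite{SU25} (Theorem~3 there), and saves a factor $1/\epsilon$ in the first term of the update time.
(2) The analysis in \cite{SU25} assumes $\epsilon=\Omega(1/\log n)$, and ours does not.
(3) Unlike \cite{PS26}, we keep the dependence on $C$.

\begin{cor}[Dominating Set]\label{ds}
Under edge updates to an $n$-vertex graph with degrees at most $\Delta$ and vertex costs in $[1/C,1]$, Theorem~\ref{main} holds for minimum dominating set with $f=\Delta+1$.
\end{cor}

\paragraph{What Becomes Simpler.}
We group the selections of the greedy algorithm by the \emph{number of elements still uncovered}, rather than by price. The amount of work in each group is then known in advance, so all rebuilding can follow a fixed timetable. Every rebuild is a static computation: it ignores the updates that arrive while it runs, and it is never aborted. One charging argument proves both approximation and robustness. In the recourse analysis, a one-line recurrence replaces the anchors.

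\paragraph{Sources of the Ideas.}
Robustness, and the scheme of adding a new cover before removing the old one, come from \cite{SU25}, which builds on \cite{SS21}. That greedy tolerates updates at a rate tied to its remaining work underlies \cite{SUZ24}; see the account of ``catch-up greedy'' in \cite{BCP26}. Geometrically shrinking layers of uncovered points, rebuilt after proportionally many updates, appear in dynamic clustering \cite{BCLP23,GS26}. Our timetable is of the kind used to turn batch-dynamic algorithms into worst-case ones \cite{NSW17,JS21}. Implementing greedy with buckets is standard \cite{CKW10}. We use no result of these papers in the proof.

\subsection{Organization}
Section~\ref{sec:robust} constructs a robust sequence of covers, with no regard to recourse. Section~\ref{sec:transform} turns any such sequence into one with low recourse. Section~\ref{sec:final} combines the two.

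\section{The Robustness Property}\label{sec:robust}

This section proves Lemma~\ref{background}, which takes the place of both the algorithm of \cite{SUZ24} and the robustness lemma of \cite{SU25}.

\subsection{Preliminaries}

Let $\univ_t$ be the universe after update $t$, and let $\OPT_t$ be the cost of its cheapest cover. We take $\univ_t=\emptyset$ for $t\le0$; a nonempty initial universe can be inserted during preprocessing. An element arrives with the nonempty list of sets that contain it, and a reinserted element counts as a new one. We log all updates and stamp each element with the steps of its insertion and deletion. From step $\tau$ on, membership in $\univ_\tau$ can therefore be tested in constant time.

A solution $\X$ is a \emph{list} of sets. Repetitions are allowed, and count towards both the length $|\X|$ and $\cost(\X)$. Note that $|\X|\le C\cdot\cost(\X)$. Until Section~\ref{sec:final}, we assume $n\ge3$ and fix $0<\delta\le\frac13$.

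\begin{defn}\label{def}
A sequence $\B_0=\emptyset,\B_1,\B_2,\dots$, in which $\B_t$ covers $\univ_t$, is \emph{$(\alpha,\lambda)$-robust} if for all $t,d\ge0$,
\begin{align}
\cost(\B_t)&\le\alpha\cdot\OPT_{t+d}+\lambda(d+1),\label{R1}\\
\cost(\B_t)&\le2\alpha\cdot\OPT_t.\label{R2}
\end{align}
An algorithm \emph{produces} the sequence if in step $t$ it returns the length and cost of $\B_t$, together with a pointer to a linked list that stores $\B_t$ and is not modified afterwards.
\end{defn}

Condition \eqref{R1} is the essential one. Condition \eqref{R2} is used only for covers so cheap that they can be installed in a single step.

\begin{lem}[Robust Covers]\label{background}
Let $\alpha=\frac{(1+\delta)^3}{1-\delta}\ln n$. An $(\alpha,2)$-robust sequence can be produced deterministically in worst-case update time $O\big(\frac{f\log n+\log C}{\delta}\big)$.
\end{lem}

\subsection{The Static Algorithm}

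Let $R$ be a collection of at most $n$ elements. The \emph{price} of a set $s$ that meets $R$ is $\cost(s)/|s\cap R|$. The procedure $\Greedy(R,\theta)$ repeats the following as long as $|R|>\theta$: select a set $s$ whose price is at most $1+\delta$ times the lowest price, and remove the elements of $s$ from $R$.

\begin{obs}\label{static}
$\Greedy(R,\theta)$ can be run in time $O(f|R|+\log(Cn)/\delta)$.
\end{obs}

\begin{proof}
For each set $s$ that meets $R$, list its elements in $R$ and keep a counter for $|s\cap R|$. These records are reached through an array indexed by $\sets$, whose used cells are cleared at the end. Keep $s$ in the bucket with index $\lfloor\log_{1+\delta}(|s\cap R|/\cost(s))\rfloor$, and always select from the highest nonempty bucket.\footnote{To avoid evaluating logarithms, let $b=\sqrt{1+\delta}$ and use the index $\lfloor\log_b|s\cap R|\rfloor+\lfloor\log_b(1/\cost(s))\rfloor$. Both terms can be tabulated in preprocessing.} There are $O(\log(Cn)/\delta)$ buckets, each a doubly linked list. Removing an element decrements at most $f$ counters, and each affected set is moved, or discarded if its counter is zero, in constant time. No set ever moves up, so one downward scan of the buckets serves the entire run.
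\end{proof}

\subsection{The Dynamic Algorithm}

The usual analysis of greedy observes that when $r$ elements remain, the optimum covers all of them. It loses little if the optimum covers only $(1-\delta)r$ of them. Hence a selection made when $r$ elements remain may be based on a view of the universe that is $\delta r$ steps old. We use this slack to spread the work over time.

Let $L=\lceil\log_2 n\rceil$, and define the thresholds
\[
\theta_j=3(2^j-1)/\delta\qquad(0\le j\le L).
\]
In particular, $\theta_0=0$ and $\theta_L\ge n$. For each \emph{level} $j$ and each multiple $\tau$ of $2^j$ there is a \emph{job} $(j,\tau)$, which runs during steps $\tau,\dots,\tau+2^j-1$. It outputs a list $\G$ of sets and a \emph{remainder} $R$ of elements. For $\tau\le0$ both are empty.

Each job has a \emph{parent}. For $j<L$, the parent of $(j,\tau)$ is $(j+1,\tau')$, where $\tau'$ is whichever of $\tau-2\cdot2^j$ and $\tau-3\cdot2^j$ is a multiple of $2^{j+1}$. For $j=L$, it is $(L,\tau')$ with $\tau'=\tau-2^L$. In both cases the parent finishes before step $\tau$. Given the output $(\G',R')$ of its parent, job $(j,\tau)$ does the following.

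\begin{enumerate}
\item Let $R$ consist of the elements of $\univ_\tau$ that lie in $R'$ or were inserted in steps $\tau'+1,\dots,\tau$.
\item Run $\Greedy(R,\theta_j)$. Output what is left of $R$, and the list $\G$ obtained by prepending the selected sets to $\G'$.
\end{enumerate}

The list $\G'$ is shared by pointer and is neither copied nor changed. Each list carries its length and cost. Each level has its own work arrays, allocated in preprocessing. Jobs of level $L$ select nothing, and merely keep a copy of the universe.

We let $\B_t$ be the list output by job $(0,t)$, which starts and finishes in step $t$. This completes the description of the algorithm.

\subsection{Proof of Lemma~\ref{background}}

\begin{obs}[Legal Solution]\label{legal1}
The output of job $(j,\tau)$ satisfies $R\subseteq\univ_\tau$ and $|R|\le\theta_j$, and $\G$ covers $\univ_\tau\setminus R$. In particular, $\B_t$ covers $\univ_t$.
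\end{obs}

\begin{proof}
The first two properties hold by construction. An element of $\univ_\tau$ that is not put into $R$ lies in $\univ_{\tau'}\setminus R'$, so $\G'$ covers it by induction on $\tau$. An element that $\Greedy$ removes from $R$ is covered by a selected set. Finally, $\theta_0=0$.
\end{proof}

\begin{obs}[Update Time]\label{time1}
The jobs can be run in time $O((f\log n+\log C)/\delta)$ per step.
\end{obs}

\begin{proof}
A job of level $j$ reads a remainder of size $O(2^j/\delta)$ and at most $3\cdot2^j$ logged updates. By Observation~\ref{static}, it takes time $O((f2^j+\log(Cn))/\delta)$. Divide this budget evenly among its $2^j$ steps. One job per level is running at any time, so a step takes time
\[
\sum_{j=0}^{L}O\Big(\frac f\delta+\frac{\log(Cn)}{2^j\delta}\Big)=O\Big(\frac{f\log n+\log C}{\delta}\Big).\qedhere
\]
\end{proof}

\begin{cl}[Robustness]\label{robust}
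The covers $\B_t$ satisfy \eqref{R1} and \eqref{R2} with $\lambda=2$.
\end{cl}

\begin{proof}
Fix $t$ and $d$. Let $(L,\tau_L),\dots,(1,\tau_1),(0,\tau_0)$ be the chain of jobs in which $\tau_0=t$ and each job is the parent of the next. The list $\B_t$ consists of the sets selected along this chain, and
\begin{equation}\label{age}
t-\tau_j\le3(1+2+\dots+2^{j-1})=\delta\theta_j.
\end{equation}

View the chain as one run of greedy on a changing collection $R$. Whenever a set is selected, charge its price to each element that it removes from $R$. Only newly inserted elements join $R$ between jobs, so no element is charged twice. Let $e_1,\dots,e_N$ be the charged elements in \emph{reverse} order of removal, and let $p_1,\dots,p_N$ be their charges. Then $\cost(\B_t)=\sum_kp_k$, and every $p_k$ is at most $1$.

Consider the moment just before the selection that removes $e_k$. Say that it occurs in job $(j,\tau_j)$, and let $r=|R|$ at this moment. Since $\Greedy$ has not stopped, $r>\theta_j$. So by \eqref{age}, at most $\delta r$ updates occur in steps $\tau_j+1,\dots,t$. This has two consequences.

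\begin{itemize}
\item Each of $e_1,\dots,e_k$ is now in $R$ or is inserted by one of these updates. Hence $k\le(1+\delta)r$. In particular, $N\le(1+\delta)n$.
\item Let $\gamma=\frac{1-\delta}{1+\delta}\ge\frac12$. Since $R\subseteq\univ_{\tau_j}$, the number of elements of $R$ that survive in $\univ_{t+d}$ is at least
\[
(1-\delta)r-d\ \ge\ \gamma k-d\ \ge\ \gamma(k-2d).
\]
\end{itemize}

An optimal cover of $\univ_{t+d}$ covers all the survivors. If $k>2d$, then by averaging, one of its sets has price at most $\OPT_{t+d}/(\gamma(k-2d))$ at this moment. Therefore
\begin{equation}\label{charge}
p_k\le\frac{(1+\delta)^2}{1-\delta}\cdot\frac{\OPT_{t+d}}{k-2d}\qquad\text{for }k>2d.
\end{equation}

The charges with $k\le2d+1$ sum to at most $2d+1$. The others sum to at most $\alpha\cdot\OPT_{t+d}$, by \eqref{charge} and
\[
\sum_{i=2}^{N}\frac1i\ \le\ \ln\big((1+\delta)n\big)\ \le\ (1+\delta)\ln n .
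\]
This proves \eqref{R1}. For \eqref{R2}, take $d=0$ and bound the first charge by \eqref{charge} as well. Since $\ln n\ge1$, this gives $p_1\le\alpha\cdot\OPT_t$.
\end{proof}

\noindent Observations~\ref{legal1} and~\ref{time1} and Claim~\ref{robust} together prove Lemma~\ref{background}.

\section{$O\big(\frac{\lambda C}{\delta}\big)$ Worst-Case Recourse: Black-Box Transformation}\label{sec:transform}

This section uses nothing about the covers $\B_t$ beyond Definition~\ref{def}.

\begin{lem}[Transformation]\label{foreground}
Suppose that an $(\alpha,\lambda)$-robust sequence, with $\lambda\ge1$, is produced in update time $T$. Then a $\big(\frac{2+7\delta}{1-2\delta}\,\alpha\big)$-approximate SC can be maintained with update time $T+O(\lambda C/\delta)$ and worst-case recourse $O(\lambda C/\delta)$.
\end{lem}

\subsection{Overview}

We repeatedly add a recent cover to the output and then remove the previous one. The time allowed for such an exchange should be proportional to the cost of the covers, but $\cost(\B_t)$ may drop abruptly. We therefore use an estimate that cannot drop abruptly:
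\[
P_0=0,\qquad P_t=\max\{\cost(\B_t),\ P_{t-1}-\lambda\}.
\]
Unrolling the recurrence gives $P_t=\max_{0\le u\le t}\,(\cost(\B_u)-\lambda(t-u))$. By \eqref{R1}, for all $t,d\ge0$,
\begin{equation}\label{P}
\cost(\B_t)\le P_t\le\alpha\cdot\OPT_t+\lambda
\qquad\text{and}\qquad
P_{t+d}\ge P_t-\lambda d .
\end{equation}

\subsection{Algorithm}

The output is a list, initially empty. A counter per set records its multiplicity, and the reported cover consists of the sets with positive counters. The steps are divided into consecutive \emph{intervals}. In every step we obtain $\B_t$, update $P_t$, and do the following.

\begin{enumerate}
\item If an element was inserted, add to the output any set that contains it. We call this entry a \emph{patch}.
\item If no interval is in progress, start one. Let $a$ be the current step, let $\X$ be the current output, and let $\ell=\lfloor\delta P_a/\lambda\rfloor$. The interval consists of steps $a,\dots,a+\ell$. Its \emph{operations} are to add the entries of $\B_a$ one by one, and then to remove the entries of $\X$ one by one.
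\item Perform the next $\lceil(|\B_a|+|\X|)/(\ell+1)\rceil$ operations of the current interval, or all that remain if there are fewer.
\end{enumerate}

Entries added after $\X$ is fixed are kept in a separate linked list, which becomes $\X$ in the next interval. Thus starting an interval, adding a patch and performing an operation each take constant time. At the end of an interval, the output consists of $\B_a$ and at most $\ell$ patches.

\subsection{Analysis}

Fix an interval, with $a$, $\ell$ and $\X$ as above.

\begin{obs}[Legal Solution]\label{legal2}
After every step $t$ of the interval, the output covers $\univ_t$.
\end{obs}

\begin{proof}
Both $\B_a$ and, by induction on the intervals, $\X$ cover $\univ_a$. The output always contains one of them in full, along with a patch for each element inserted after step $a$.
\end{proof}

\begin{obs}[Old Cover]\label{old}
$\cost(\X)\le(1+3\delta)P_a+3\lambda$.
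\end{obs}

\begin{proof}
In the first interval, $\X$ is a single patch. Otherwise, let the previous interval have parameters $a'$ and $\ell'$, so that $a=a'+\ell'+1$. Then $\X$ consists of $\B_{a'}$ and at most $\ell'+1$ patches. By \eqref{P} and $\lambda\ell'\le\delta P_{a'}$,
\[
\cost(\X)\le(1+\delta)P_{a'}+1
\qquad\text{and}\qquad
P_a\ge(1-\delta)P_{a'}-\lambda .
\]
Hence $\cost(\X)\le\frac{1+\delta}{1-\delta}(P_a+\lambda)+1$. For $\delta\le\frac13$ we have $\frac{1+\delta}{1-\delta}\le1+3\delta\le2$, which gives the bound.
\end{proof}

\begin{obs}[Recourse and Update Time]\label{recourse}
Every step changes at most $\lceil6\lambda C/\delta\rceil+1$ sets, and takes time $T+O(\lambda C/\delta)$.
\end{obs}

\begin{proof}
Both $P_a$ and $\lambda$ are at most $\lambda(\ell+1)/\delta$. By Observation~\ref{old},
\[
|\B_a|+|\X|\le C\big(\cost(\B_a)+\cost(\X)\big)\le3C(P_a+\lambda)\le\frac{6\lambda C}{\delta}\,(\ell+1).
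\]
So a step performs at most $\lceil6\lambda C/\delta\rceil$ operations, and it adds at most one patch.
\end{proof}

\begin{cl}[Approximation Factor]\label{approx}
After every step $t$ of the interval, the output costs at most $\frac{2+7\delta}{1-2\delta}\,\alpha\cdot\OPT_t$.
\end{cl}

\begin{proof}
If $\ell=0$, then $t=a$ and the output is exactly $\B_t$, so \eqref{R2} applies. Otherwise $\lambda\le\lambda\ell\le\delta P_a$. The output is contained in $\X$, $\B_a$ and at most $\ell$ patches. By Observation~\ref{old}, it costs at most
\[
\big((1+3\delta)P_a+3\lambda\big)+P_a+\ell\ \le\ (2+7\delta)P_a .
\]
On the other hand, \eqref{P} gives
\[
\alpha\cdot\OPT_t\ \ge\ P_t-\lambda\ \ge\ P_a-\lambda\ell-\lambda\ \ge\ (1-2\delta)P_a .\qedhere
\]
\end{proof}

\noindent Observations~\ref{legal2} and~\ref{recourse} and Claim~\ref{approx} together prove Lemma~\ref{foreground}.

\medskip
\noindent\textbf{Remark.}
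Since $\OPT_t\le\OPT_{t+d}+d$, every sequence of $\alpha$-approximate covers is $(\alpha,\alpha)$-robust. So Lemma~\ref{foreground} also yields the general transformation of \cite{SU25}, with ratio $(2+\epsilon)\alpha$ and recourse $O(\alpha C/\epsilon)$. As in that paper, the sampled solution of the black box must remain readable during the interval.

\section{$O\big(\frac{C}{\epsilon}\big)$ Worst-Case Recourse (Greedy)}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n=2$, recompute an optimal cover after every update. This takes time $O(f)$ and changes at most four sets, and it suffices because $2\ln2>1$.

If $n\ge3$, let $\delta=\epsilon/25<0.01$, and apply Lemma~\ref{foreground} with $\lambda=2$ to the covers of Lemma~\ref{background}. The worst-case recourse is $O(C/\epsilon)$, and the worst-case update time is
\[
O\Big(\frac{f\log n+\log C}{\epsilon}+\frac C\epsilon\Big)=O\Big(\frac{f\log n+C}{\epsilon}\Big).
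\]
Using $1+x\le1/(1-x)$ and $\prod_i(1-x_i)\ge1-\sum_ix_i$, the approximation ratio is at most
\[
\frac{2+7\delta}{1-2\delta}\cdot\frac{(1+\delta)^3}{1-\delta}\,\ln n\ \le\ \frac{2}{1-9.5\,\delta}\,\ln n\ \le\ (2+25\delta)\ln n\ =\ (2+\epsilon)\ln n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ds}]
We use the reduction of \cite{SUZ24}. Each vertex is an element, and also a set that contains its closed neighborhood. When an edge is inserted or deleted, delete the two elements at its endpoints and reinsert them with their new lists of sets. This amounts to four updates of an instance with frequency at most $\Delta+1$.
\end{proof}

\end{document}
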